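# Finite-time singularities of the SIdV advection-dispersion equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The SIdV equation $u_t+(2u_{xx}/u)u_x=\epsilon u_{xxx}$ shares the KdV solitary wave when $\epsilon=1$. Whether it preserves the regularity of initial data was left open when it was introduced. We show that on the line it does not, for any $0<\epsilon<2$. Positive solutions of arbitrarily high Sobolev regularity develop an infinite peak, a jump or a cusp in finite time. Near the singularity they approach a similarity solution with final shape $x_+^\gamma$. The similarity profile exists precisely when $\gamma>-1/2$, and it is unique. Data that lead to blow-up are dense among non-negative functions in every $H^k$, so they occur arbitrarily near the KdV solitary wave. We also obtain a sharp bound on the lifespan in terms of the decay of the data. The periodic problem is not settled here.

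## 1 Introduction

Two wave equations can have a famous solution in common and still pose very different initial value problems. Smooth localized solutions of KdV stay smooth forever. Sen, Ahalpara, Thyagaraja and Krishnaswami [1] discovered that the KdV solitary wave also solves the $\epsilon=1$ case of the SIdV equation

$$u_t+\frac{2u_{xx}}{u}\,u_x=\epsilon u_{xxx}. \tag{1}$$

They found the conserved integrals $I=\int u^2dx$ and $J=\int u^{1-2/\epsilon}dx$, and observed recurrence in periodic simulations. They argued that $J$ keeps a solution positive on a bounded domain provided no cusp forms, and posed the preservation of regularity as an open question. Their similarity equation was solved only at $\epsilon=0$.

Later work on (1) has dealt with conservation laws, the integrable values $\epsilon=\pm2/3$, and travelling waves [2, 3]. For related quasilinear equations there is a local theory for data bounded away from zero [4]. There are also ill-posedness results [5, 6] and similarity shocks [7] when the coefficient of $u_{xxx}$ can vanish, which it cannot in (1). We know of no earlier blow-up theorem for a non-integrable member of (1).

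Here we answer the regularity question in the negative on $\mathbb R$, for all $0<\epsilon<2$. In §2 we bound the lifespan of any solution whose left tail decays like $e^{-\kappa|x|^{3/2}}$. In §3 we classify the similarity profiles with a rapidly decaying left tail. These profiles have $I=\infty$. Our main result, proved in §4 and §5, is that each of them describes the blow-up of positive solutions in $H^M(\mathbb R)$, with $M$ as large as we please. These solutions attain the lifespan bound.

At $\epsilon=2/3$ the profile equation is Painlevé II, and our profile corresponds to its Hastings–McLeod solution [8]. Claeys, Kuijlaars and Vanlessen [9] proved by Riemann–Hilbert methods that this solution has no real poles for $\gamma>-1/2$. Our argument does not use integrability. Other non-integrable deformations of that solution appear in [10]. The weighted energy identities we use go back to Kato [11] and to Craig, Kappeler and Strauss [12]. The exponent $3/2$ is familiar from unique continuation for KdV [13]. Treating the linearization at a profile as a compact perturbation of a damped operator, and cutting off the profile's tail, is an established strategy; see for example [14].

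## 2 General properties of solutions on the line

### 2.1 Equivalent forms of the equation

Throughout, $0<\epsilon<2$ and

$$b=2/\epsilon-1>0,\qquad \alpha=2-b.$$

We rename $\epsilon t$ as $t$. At $\epsilon=1$ this changes nothing, and $b=1$. For positive $u=e^w$, equation (1) is equivalent to each of

$$w_t=w_{xxx}+\alpha w_xw_{xx}-bw_x^3, \tag{2}$$

$$(u^2)_t=(u^2)_{xxx}-(b+4)(u_x^2)_x. \tag{3}$$

The second form makes sense for $H^1$ functions of any sign.

### 2.2 Lifespan of data with a rapidly decaying left tail

**Theorem 1.** *Let $u\in C([0,t_1];L^2)\cap L^2(0,t_1;H^1)$ solve (3) in distributions. Suppose that $u(\cdot,0)\not\equiv0$ and*

$$\limsup_{x\to-\infty}|x|^{-3/2}\log|u(x,0)|\le-\kappa<0 .$$

*Then $t_1\le 4/(27b\kappa^2)$.*

*Proof.* For $\lambda>0$ let $I_\lambda(t)=\int u^2e^{-\lambda x}dx$. Test (3) against $\omega=(\delta+e^{\lambda x})^{-1}$, which satisfies $\omega'<0$ and $|\omega'''|\le\lambda^3\omega$. Gronwall's inequality bounds $\int u^2\omega$ and $\iint u_x^2|\omega'|$ uniformly in $\delta>0$. Letting $\delta\to0$ gives

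$$\dot I_\lambda=\lambda^3I_\lambda-(b+4)\lambda\int u_x^2e^{-\lambda x}dx .$$

With $g=ue^{-\lambda x/2}$, the last integral equals $\int(g_x^2+\lambda^2g^2/4)$. Hence $\dot I_\lambda\le-b\lambda^3I_\lambda/4$.

The maximum of $\lambda r-2\kappa r^{3/2}$ over $r>0$ is $\lambda^3/27\kappa^2$. So $I_\lambda(0)\le Ce^{\lambda^3/27\kappa'^2}$ for every $\kappa'<\kappa$. If $t>4/(27b\kappa^2)$, then for each $R$

$$\int_{-\infty}^Ru(x,t)^2dx\le e^{\lambda R}I_\lambda(t)\to0\qquad(\lambda\to\infty).$$

This contradicts the conservation of $I$. ∎

In particular, a Gaussian initial state has no such solution on any time interval.

## 3 Similarity solutions of SIdV

Fix a time $T$ and put

$$\ell=(3(T-t))^{1/3},\qquad y=x/\ell,\qquad \bar u(x,t)=\ell^\gamma f(y),\qquad V=f'/f .$$

Since $\dot\ell=-\ell^{-2}$, equation (2) becomes

$$V''+\alpha VV'-bV^3=yV-\gamma. \tag{4}$$

Call a profile $f$ *admissible* if it is smooth and positive, it and its derivatives decay faster than every power as $y\to-\infty$, and $V\to0$ as $y\to+\infty$.

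**Theorem 2.** *An admissible profile exists if and only if $\gamma>-1/2$. It is unique up to a constant factor, and $V$ has the termwise differentiable expansions*

$$V\sim\frac\gamma y+\sum_{j\ge1}c_jy^{-1-3j}\quad(y\to+\infty),\qquad V\sim\sqrt{\frac{|y|}b}+\sum_{j\ge1}c_j'|y|^{(1-3j)/2}\quad(y\to-\infty). \tag{5}$$

We normalize $f$ so that $f\sim y^\gamma$ at $+\infty$. At $-\infty$ we then have $\log f=-\frac{2}{3\sqrt b}|y|^{3/2}+O(\log|y|)$.

### 3.1 Reduction to a first order system

Put $a=2\gamma+1$ and $m=y+bV^2-2V'$. Then (4) is equivalent to

$$2V'=bV^2+y-m,\qquad m'=a-2Vm. \tag{6}$$

The second equation reads $(mf^2)'=af^2$. For an admissible profile, $mf^2=yf^2+(b+2)f'^2-2ff''$ vanishes at $-\infty$. Therefore

$$m(y)=a\int_{-\infty}^y\frac{f(s)^2}{f(y)^2}\,ds. \tag{7}$$

If $a\le0$, then $2V'\ge bV^2+y$ and $V$ blows up at a finite $y$. So $\gamma>-1/2$ is necessary, and we assume it from now on.

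### 3.2 Existence

Write $m=e^\xi$, so that $2V=ae^{-\xi}-\xi'$. System (6) becomes

$$\xi''+\frac{\alpha a}2e^{-\xi}\xi'+\frac b4\xi'^2=\Theta(\xi)-y,\qquad \Theta(\xi)=e^\xi-\frac{ba^2}4e^{-2\xi}. \tag{8}$$

The function $\Theta$ is an increasing bijection of $\mathbb R$. Its inverse $\xi_0$ has $\xi_0'$, $\xi_0''$ and $e^{-\xi_0}\xi_0'$ bounded. So the left side of (8), evaluated on $\xi_0$, is bounded in modulus by some $C_0$. It follows that $\xi_0(y-C_0)$ and $\xi_0(y+C_0)$ are ordered lower and upper solutions.

We use Nagumo's theorem [15]. If $F$ is continuous and grows at most quadratically in $\xi'$, then on a compact interval $\xi''=F(y,\xi,\xi')$ has a solution between any ordered pair of lower and upper solutions. Moreover, all such solutions obey a common bound on $\xi'$. Exhausting $\mathbb R$ by intervals and taking a diagonal subsequence gives a global solution of (8) with

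$$\xi_0(y-C_0)\le\xi(y)\le\xi_0(y+C_0).$$

### 3.3 Behaviour at infinity

For $y\ge0$ we have $m=y+O(1)$, so $2V'=bV^2+O(1)$. A large positive value of $V$ would cause blow-up, while a large negative $V$ is increasing. Hence $V$ is bounded on $y\ge0$.

As $y\to-\infty$ we have $a/m\sim2\sqrt{|y|/b}$ and $\xi(y+1)-\xi(y)\to0$. Averaging $2V=a/m-\xi'$ over unit intervals gives points arbitrarily far to the left at which

$$\tfrac12\le V\sqrt{b/|y|}\le2 .$$

By the first equation of (6), far enough to the left a solution cannot leave this strip as $y$ decreases. So the inequality holds near $-\infty$.

The coefficients in (5) are determined recursively by (4). Indeed, the $V$-derivative of $bV^3+yV$ has leading term $y$ on the right and $2|y|$ on the left. Let $\tilde V$ be a truncation that solves (4) up to $O(|y|^{-k})$. The difference $e=V-\tilde V$ satisfies

$$e''+\alpha Ve'-re=O(|y|^{-k}),\qquad r=y+b(V^2+V\tilde V+\tilde V^2)-\alpha\tilde V'.$$

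By the bounds just proved, $r\asymp|y|$ and $|V|+|e|=O(|y|^{1/2})$ at both ends. Apply the maximum principle with the barrier $C|y|^{-k}+\delta|y|$ and let $\delta\to0$. This gives $e=O(|y|^{-k})$.

Rescaling the equation on intervals of length $|y|^{-1/2}$ gives $e'=O(|y|^{1/2-k})$. Each further derivative, read off from the equation, costs a fixed power of $|y|$. Since $k$ is arbitrary, (5) follows, and $f=\exp\int V$ is admissible.

### 3.4 Uniqueness

Let $f_1$ be this profile and let $f_2$ be another admissible one. The differences $P=V_2-V_1$ and $Z=m_1-m_2$ satisfy

$$P'=\tfrac b2(V_1+V_2)P+\tfrac12Z,\qquad Z'=2m_1P-2V_2Z .$$

Suppose $(P,Z)\not\equiv0$. If $PZ<0$ everywhere, then $f_2/f_1$ is strictly monotone. But then (7) shows that $Z$ has the sign of $P$, a contradiction. So $PZ\ge0$ at some point.

Both off-diagonal coefficients are positive, so $P$ and $Z$ have the same strict sign beyond that point. By linearity we may take it to be positive. Since $V_i\to0$ and $m_1\to\infty$, eventually $(P+Z)'\ge(P+Z)/4$. As $P\to0$, this forces $Z\to\infty$ and hence $P'\to\infty$, which is impossible. Theorem 2 is proved. ∎

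## 4 Linearization about the similarity solution

To make $I$ finite we alter the right tail of $\bar u$. Fix an integer $M\ge6$ and a smooth function $\Psi$ with

$$\Psi=0\ \text{ for }x\le1,\qquad \Psi=\text{const}-(\gamma+1)\log x\ \text{ for large }x. \tag{9}$$

Put $\bar v=\bar u_x/\bar u$ and $v=\bar v+\Psi'$. Then $u=\bar u\,e^{\Psi+\phi}$ solves SIdV if and only if

$$\phi_t-A\phi=\mathcal N(\phi)+\mathcal E, \tag{10}$$

where

$$A\phi=\phi_{xxx}+\alpha(v\phi_x)_x-3bv^2\phi_x,\qquad \mathcal N(\phi)=\tfrac\alpha2(\phi_x^2)_x-3bv\phi_x^2-b\phi_x^3,$$

$$\mathcal E=(v_{xx}+\alpha vv_x-bv^3)-(\bar v_{xx}+\alpha\bar v\bar v_x-b\bar v^3).$$

We need a right inverse of $\partial_t-A$ whose output vanishes rapidly at the singular point. We work in two settings:

- the *similarity case*, with $\Psi=0$ and $-\infty<t<T$;
- the *cut-off case*, with $\Psi$ as in (9), $0\le t<T$ and $T$ small.

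Implicit constants may depend on $b,\gamma,M,\Psi$, but not on $t$ or $T$. We write $\partial=\partial_x$.

### 4.1 Weights

Choose $y_0>0$ such that $V>0$ for $y\le-y_0$. Let $\eta$ be smooth, equal to $1$ for $y\le-y_0-1$, with $\eta'>0$ thereafter and $\eta=y$ for $y\ge2$. Define

$$\Lambda=\ell\eta(y)\asymp\ell+x_+,\qquad d=\begin{cases}\ell^{-1}\langle y\rangle^{1/2},&y\le0,\\ \ell^{-1}\langle y\rangle^{-1},&y\ge0.\end{cases}$$

By (5), in both cases,

$$\Lambda^{-1}+|v|\lesssim d,\qquad|\partial^iv|\lesssim\Lambda^{-1-i},\qquad|\partial^i(v^2)|\lesssim\Lambda^{-2-i}\quad(i\ge1). \tag{11}$$

For any weight $\rho>0$, integration by parts gives

$$\frac d{dt}\int\rho\psi^2=-\int\Delta\,\rho\psi_x^2+\int B\rho\psi^2+2\int\rho\psi(\psi_t-A\psi), \tag{12}$$

where

$$\Delta=2\alpha v-3\rho_x/\rho,\qquad B\rho=\rho_t-\rho_{xxx}+\alpha(v\rho_x)_x+3b(v^2\rho)_x .$$

**Similarity case.** For $0\le j\le M$ and $N\le\nu\le N+2$, take

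$$\rho_j=\bar u^{-2b/3}\Lambda^{2j-2\nu}(1+\ell/\Lambda).$$

Since $2\alpha+2b=4$, we get $\Delta_j\ge4\bar v+6(\nu-j)\Lambda_x/\Lambda$. For $y\le-y_0$ we have $\bar v\asymp d$. For $y\ge-y_0$ we have $\Lambda_x/\Lambda\asymp d\gtrsim|\bar v|$. So we can fix $N\ge M+b+2$ large enough that $\Delta_j\ge cd$ with $c>0$.

Next, $\ell^3B_j$ depends on $y$ alone. For $\rho=\bar u^p$, equation (2) gives

$$B=(2-p)(p+b)(3\bar v\bar v_x+p\bar v^3).$$

Far to the left $\Lambda=\ell$. Taking $p=-2b/3$, we find there that

$$B_j=-\tfrac{4b^2(b+3)}{27}\,\bar v^3+O(\ell^{-3}).$$

Far to the right, $\partial_t\log(1+\ell/x)=-x^{-3}y^3/(1+y)$, and all other contributions to $B_j$ are $O(x^{-3})$. Thus $B_j\le-cd^3$ outside a compact range of $y$. We can therefore fix $\chi\in C_c^\infty(\mathbb R)$, $\chi\ge0$, such that for all $j$ and $\nu$

$$\Delta_j\ge cd,\qquad B_j-2\ell^{-3}\chi(y)\le-cd^3. \tag{13}$$

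**Cut-off case.** Let $\vartheta(x)>0$ be smooth and equal to $1$ for $x\le1$. We require that $\sigma=x\vartheta'/\vartheta$ lies in $[0,1]$ and equals $1$ for $x\ge2$. Multiply the above $\rho_j$ by $e^{2\alpha\Psi/3}\vartheta^{p_j}$, with $p_j$ chosen so that

$$\rho_j\asymp x^{n_j}\quad(x\ge1),\qquad n_j=\max(4-j,-2).$$

Nothing changes for $x\le1$. For $x\ge1$ we have $\Lambda=x$, $B_j\le C$ and

$$x\Delta_j=(1-\sigma)\big(4\gamma+6(\nu-j)\big)-\sigma(3n_j+2\alpha)+O(\ell).$$

If $j\ge6$, then $-(3n_j+2\alpha)=2+2b>0$, so $\Delta_j\ge cd$ still holds. If $j<6$, then $\rho_j/x\asymp\rho_{j+1}$, so $\Delta_j\rho_j\ge d\rho_j-C\rho_{j+1}$ on $x\ge1$.

In both cases

$$|\partial\rho_j|\lesssim d\rho_j,\qquad\rho_j\lesssim\Lambda^{2(j-i)}\rho_i\quad(i\le j). \tag{14}$$

### 4.2 The damped equation

Put $d_*=d$ in the similarity case and $d_*=1+d$ in the cut-off case. Define

$$E_j=\int\rho_j(\partial^j\phi)^2,\qquad D_j=\int\rho_j\left[d\,(\partial^{j+1}\phi)^2+d_*^3(\partial^j\phi)^2\right].$$

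A forcing $F=G_x+H$ is always given together with the pair $(G,H)$. Our norms are

$$\|\phi\|_X^2=\sum_{j=0}^M\Big(\sup_tE_j+\int D_j\,dt\Big),\qquad \|F\|_Y^2=\sum_{j=0}^M\iint\rho_j\left[\frac{(\partial^jG)^2}d+\frac{(\partial^jH)^2}{d_*^3}\right].$$

In the cut-off case $\rho_j\gtrsim\langle x_+\rangle^{-2}$. There we include in the definition of $X$ continuity in $t$ with values in $H^M(\langle x_+\rangle^{-2}dx)$.

**Lemma 3.** *In either case, the initial value problem for*

$$\phi_t-A\phi+\ell^{-3}\chi(y)\phi=F \tag{15}$$

*on $[t_0,T)$ has a linear solution operator with $\|\phi\|_X^2\lesssim\sum_jE_j(t_0)+\|F\|_Y^2$. The bound is uniform in $t_0$ and in $\nu\in[N,N+2]$.*

*Proof.* By density it suffices to treat smooth, compactly supported data. For these, Appendix A provides a solution for which the following calculation is justified.

Let $\psi=\partial^j\phi$. It satisfies (15) with right side

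$$\partial^jF+\sum_{i\le j+1}c_{ji}\,\partial^i\phi .$$

The sum is absent when $j=0$, and $|c_{ji}|\lesssim\Lambda^{i-j-3}$ by (11). Insert this into (12). By (14) and the Cauchy–Schwarz inequality, the sum contributes at most

$$\delta D_j+C_\delta\sum_{i\le j}\int\rho_j\Lambda^{2i-2j-3}(\partial^i\phi)^2\le\delta D_j+C_\delta'\sum_{i<j}D_i .$$

Here the term $i=j$ is bounded by the first part of $D_{j-1}$, and each term $i<j$ by the second part of $D_i$.

Integrate the $G$ term by parts once. By (14), the forcing then contributes at most $\delta D_j+C_\delta Y_j$, where $Y_j(t)$ is the $j$th spatial integral in $\|F\|_Y^2$. Using (13) and taking $\delta$ small, we get

$$\dot E_j+cD_j\le C\sum_{i<j}D_i+CY_j .$$

In the cut-off case the region $x\ge1$ adds $C\sum_iE_i$ to the right side. Multiply by $\theta^j$ with $\theta$ small, sum over $j$ and integrate in time. In the cut-off case, use Gronwall's inequality. ∎

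### 4.3 Removing the damping

**Lemma 4.** *There is $\nu\in[N,N+1]$ such that, in the cut-off case, $\partial_t-A$ has a linear right inverse $Y\to X$ that is bounded uniformly for small $T$. No initial condition is imposed.*

*Proof. Step 1: the similarity case.* Use the variables $y$ and $\tau=-\log\ell$. With $F=\ell^{-3}h$, equation (15) becomes autonomous:

$$\phi_\tau=\mathcal A\phi-\chi\phi+h,\qquad\mathcal A\phi=\phi_{yyy}+\alpha(V\phi_y)_y-(3bV^2+y)\phi_y .$$

Let $\mathcal H$ consist of the $H^M$ functions supported in a fixed compact interval $\mathcal J\supset\operatorname{supp}\chi$. For $\mathcal H$-valued $h$ put

$$\|h\|_\nu^2=\int_{\mathbb R}e^{2\mu_\nu\tau}\|h(\tau)\|_{H^M}^2\,d\tau,\qquad\mu_\nu=\nu+\frac{b\gamma}3-\frac12 .$$

A change of variables gives $\|\ell^{-3}h\|_Y\asymp\|h\|_\nu$ and $\|\chi\phi\|_\nu\lesssim\|\phi\|_X$. Let $R_0h$ be the solution that vanishes before $h$ is switched on. By Lemma 3, $R_0$ extends boundedly to all $h$ with $\|h\|_\nu<\infty$.

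Let $\Phi(\tau)h_0$ be the unforced solution with data $h_0\in\mathcal H$ at $\tau=0$. Lemma 3 with $\nu=N+2$ gives

$$\int_0^\infty e^{2\mu_{N+2}\tau}\|\Phi(\tau)h_0\|_{H^{M+1}(\mathcal J)}^2\,d\tau\lesssim\|h_0\|_{H^M}^2 .$$

Hence

$$K(z)=\chi\int_0^\infty e^{-z\tau}\Phi(\tau)\,d\tau$$

is holomorphic for $\operatorname{Re}z>-\mu_{N+2}$. On the half-plane $\operatorname{Re}z\ge-\mu_{N+1}$ it is uniformly bounded from $\mathcal H$ to $H^{M+1}$, so it is compact on $\mathcal H$. The Laplace-transformed equation shows that $zK(z)$ is uniformly bounded from $\mathcal H$ to $H^{M-2}$ there. Interpolating, $\|K(z)\|_{\mathcal H\to\mathcal H}\lesssim|z|^{-1/3}$.

The analytic Fredholm theorem [16] says that, for a holomorphic family of compact operators on a connected open set, $1-K(z)$ is invertible either nowhere or off a discrete set. So $1-K(z)$ is invertible at all but finitely many points of our closed half-plane. Fix $\nu\in[N,N+1]$ so that the line $\operatorname{Re}z=-\mu_\nu$ avoids them. The inverse is uniformly bounded on this line.

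Under the Laplace transform in $\tau$, the operator $\chi R_0$ is multiplication by $K(z)$. By Plancherel's theorem, $1-\chi R_0$ is invertible for the norm $\|\cdot\|_\nu$. Therefore $S_0=R_0(1-\chi R_0)^{-1}$ satisfies

$$(\partial_\tau-\mathcal A)S_0h=h,\qquad\|S_0h\|_X\lesssim\|h\|_\nu .$$

*Step 2: the cut-off case.* Given $F\in Y$, let $\phi_1$ solve (15) with $\phi_1(0)=0$. Put $h=\chi\phi_1$, extended by zero to $t<0$, and let $\phi_2=S_0h$.

Take a smooth $\zeta(x)$ equal to $1$ for $x\le1/2$ and to $0$ for $x\ge1$. The two cases have the same operator and weights on the support of $\zeta$. For small $T$ we also have $\zeta h=h$. Hence

$$(\partial_t-A)(\phi_1+\zeta\phi_2)=F-\Xi F,\qquad\Xi F=[A,\zeta]\phi_2,$$

and $\|\phi_1+\zeta\phi_2\|_X\lesssim\|F\|_Y$.

The commutator equals $(3\zeta'\phi_{2,x})_x$ plus a first order expression in $\phi_2$, all supported in $[1/2,1]$. Since $D_M$ controls $M+1$ derivatives,

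$$\|\Xi F\|_Y\lesssim\|h\|_\nu\lesssim\|F\|_Y .$$

Now suppose that the pair $F$ is itself supported in $x\ge1/2$. Its $Y$ norms with exponents $\nu$ and $\nu+1$ are then comparable. Lemma 3 with exponent $\nu+1$ gives

$$\|h\|_\nu\le\ell(0)\|h\|_{\nu+1}\lesssim T^{1/3}\|F\|_Y .$$

Thus $\|\Xi^2\|\lesssim T^{1/3}$, and $1-\Xi$ has a uniformly bounded inverse for small $T$. Composing the map $F\mapsto\phi_1+\zeta\phi_2$ with this inverse proves the lemma. ∎

## 5 Blow-up of square-integrable solutions

### 5.1 Construction

**Theorem 5.** *Let $0<\epsilon<2$, $\gamma>-1/2$ and $M\ge6$, and let $\Psi$ satisfy (9). For every sufficiently small $T>0$, SIdV has a strictly positive solution $u\in C([0,T);H^M(\mathbb R))$ of the form*

$$u=\ell^\gamma f(x/\ell)\,e^{\Psi(x)+\phi(x,t)},\qquad|\phi|\le C\sqrt T\,\min(1,\ell+x_+).$$

*Proof.* At each time, divide the line into intervals of length $\asymp1/d_*$. On each of them $\rho_j$, $d$ and $\Lambda$ vary by bounded factors. Since $\rho_{j+1}\lesssim\rho_j$, Sobolev's inequality gives

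$$(\partial^j\phi)^2\lesssim d_*\,\rho_{j+1}^{-1}\|\phi\|_X^2\qquad(j<M).$$

By (5), $\bar u\lesssim\Lambda^\gamma(\Lambda d)^{-k}$ for every $k$. Together with $N\ge M+b+2$, this yields

$$|\partial^j\phi|\lesssim\Lambda(\Lambda d)^{-M}\|\phi\|_X\qquad(x\le1,\ j<M). \tag{16}$$

For $x\ge1$ we get $|\phi|+|\phi_x|\lesssim x^{-1}\|\phi\|_X$. So on the whole line

$$|\phi_x|\lesssim d\,(\Lambda d)^{-M}\|\phi\|_X. \tag{17}$$

On each interval of the partition, the rescaled Moser product inequality reads

$$\|\partial^j(\phi_x\tilde\phi_x)\|_2\lesssim\|\phi_x\|_\infty\sum_{i\le j}d_*^{\,j-i}\|\partial^{i+1}\tilde\phi\|_2+(\phi\leftrightarrow\tilde\phi).$$

Also $\rho_jd_*^{2(j-i)}\lesssim\rho_i(\Lambda d)^{2M}$ for $i\le j$. Use (17), sum over the intervals and integrate in time. The result is

$$\iint\rho_jd^{-1}\big(\partial^j(\phi_x\tilde\phi_x)\big)^2\lesssim\|\phi\|_X^2\|\tilde\phi\|_X^2 .$$

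This controls the part $G=\alpha\phi_x^2/2$ of $\mathcal N$.

The part $H=-3bv\phi_x^2-b\phi_x^3$ has one more factor, $v$ or $\phi_x$. By (11) and (17), that factor costs $d$ in the same inequality. The cost is absorbed because $d_*^{-3}d^2\le d^{-1}$. Hence, on the unit ball of $X$,

$$\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_Y\lesssim(\|\phi\|_X+\|\tilde\phi\|_X)\,\|\phi-\tilde\phi\|_X .$$

The source $\mathcal E$ is supported in $x\ge1$, where $|\partial^j\mathcal E|\lesssim x^{-3}$ and $\rho_j\lesssim x^4$. So $\|\mathcal E\|_Y\lesssim\sqrt T$. Lemma 4 and the contraction principle now give a solution of (10) with $\|\phi\|_X\lesssim\sqrt T$. The pointwise bound on $\phi$ follows from (16) and the estimate for $x\ge1$.

Finally, $\bar ue^\Psi$ and its derivatives are $O(\langle x\rangle^{-1})$, locally uniformly in $t<T$. The function $\phi$ is bounded, and continuous in time with values in $H^M(\langle x_+\rangle^{-2}dx)$. Moser's inequality on unit intervals gives $u\in C([0,T);H^M)$. ∎

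### 5.2 Peaks, jumps and cusps

As $t\to T$, Theorem 5 gives $\ell^{-\gamma}u(\ell y,t)\to f(y)$ locally uniformly. Since $f$ is not a polynomial, lower semicontinuity of norms shows that for $j\le M$ and $t$ near $T$

$$\|\partial^ju\|_{L^\infty}\gtrsim(T-t)^{(\gamma-j)/3},\qquad\|\partial^ju\|_{L^2}\gtrsim(T-t)^{(\gamma+1/2-j)/3}. \tag{18}$$

For $x<0$ we have $u\to0$. On compact subsets of $x>0$, equation (10) bounds $\phi_t$, so $u$ converges there. The limit is $x^\gamma(1+O(x))$ as $x\to0^+$. Thus the solution forms

- an **infinite peak** if $-1/2<\gamma<0$;
- a **jump** if $\gamma=0$;
- a **cusp** if $0<\gamma<1$.

For $\gamma<1/2$, the Rayleigh quotient $\int u_x^2/\int u^2$, which was monitored numerically in [1], tends to infinity.

The initial datum satisfies the hypothesis of Theorem 1 with $\kappa^2=4/(27bT)$. So no solution with this datum survives beyond $T$, even in the weak class of Theorem 1. Conversely, these solutions and their rescalings show that the constant in Theorem 1 is sharp.

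### 5.3 Singular solutions near the KdV solitary wave

**Corollary 6.** *Let $0<\epsilon<2$ and $\delta>0$, and let $k\ge0$ and $M\ge\max(6,k+1)$ be integers. For every non-negative $u_*\in H^k(\mathbb R)$ there are $T<\delta$ and a positive solution $u\in C([0,T);H^M)$ with*

$$\|u(\cdot,0)-u_*\|_{H^k}<\delta,\qquad\|\partial^ku(\cdot,t)\|_{L^\infty}\to\infty\quad(t\to T).$$

*In particular, at $\epsilon=1$ one may take $u_*$ to be the KdV solitary wave.*

*Proof.* Take $\gamma=k-1/4$ in Theorem 5. The divergence then follows from (18). We claim that $u(\cdot,0)\to g:=x_+^\gamma e^\Psi$ in $H^k$ as $T\to0$.

For $j\le k$, the $L^2$ norm of $\partial^j\bar u$ on $x<0$ is $O(\ell^{\gamma-j+1/2})$, which tends to zero. On $x>0$ we have $\partial^j\bar u\to\partial^jx^\gamma$ pointwise and $|\partial^j\bar u|\lesssim(\ell+x)^{\gamma-j}$. Dominated convergence gives $\bar ue^\Psi\to g$ in $H^k$. Moreover,

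$$\|\bar ue^\Psi(e^\phi-1)\|_{H^k}\lesssim\sqrt T,$$

by (16) on $x\le1$ and by Moser's inequality on $x\ge1$. This proves the claim.

Now approximate $u_*$ by a non-negative $u_1\in C_c^\infty$. After a translation, $u_1$ is supported in $x>1$. For a fixed $g$ as above and small $c>0$, the function $u_1+cg$ is close to $u_*$. It has the form $c\,x_+^\gamma e^{\Psi_1}$ with $\Psi_1$ satisfying (9). Apply the claim with $\Psi_1$ and use the invariance of SIdV under $u\to cu$. ∎

## 6 Discussion and conclusion

On the line, SIdV preserves neither regularity nor strict positivity for any $0<\epsilon<2$. This range includes the equation that shares the KdV solitary wave. The cusps that had to be assumed absent in [1] do form, along with jumps and infinite peaks. The range $\gamma>-1/2$ of admissible profiles is exactly the range in which the final shape is locally square integrable.

The mechanism has a simple interpretation. By (2), the slope $w_x$ is advected with speed $3bw_x^2$. In the left tail of our solutions this speed is asymptotic to $|x|/(T-t)$, so the whole tail arrives at the origin at time $T$. The growth $w_x\sim|x|^{1/2}$ is also the borderline of the global theory for unbounded solutions of mKdV [17], to which SIdV reduces at $\epsilon=2/3$.

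Some questions remain. Our solutions decay at infinity and have $J=\infty$. They therefore do not decide whether strictly positive periodic solutions stay smooth, and they do not conflict with the recurrence seen in [1]. The construction selects its own initial data, and we have proved neither stability of the blow-up nor uniqueness among all positive $H^M$ solutions. Values of $\epsilon$ outside $(0,2)$ are not covered, and the left tail in (5) does not exist for them.

## Appendix A. Solvability of the damped linear equation

Consider (15) on a compact time interval, with smooth, compactly supported data and forcing. Put $\psi=\rho_M^{1/2}\phi$. By (5), the equation takes the form $\psi_t=\tilde A\psi+\tilde F$, with

$$\tilde A=\partial^3+\sum_{j\le2}a_j\partial^j,\qquad|\partial^ia_j|\le C_i\langle x\rangle^{(3-j)/2-i}.$$

Constants here may depend on the time interval. Since $\Delta_M\ge0$ and $B_M$ is bounded above, (12) gives $\langle\tilde A\psi,\psi\rangle\le C\|\psi\|^2$.

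Assign order $j+2s$ to $a\,\partial^j$ when $|\partial^ia|\le C_i\langle x\rangle^{s-i}$ for all $i$. Then $\tilde A$ has order 3, and $\Omega=1-\partial^2+\langle x\rangle$ has order 2. By Leibniz's rule, the commutator of operators of orders $p$ and $q$ has order at most $p+q-3$. So $[\Omega^k,\tilde A]$ has order at most $2k$.

The standard elliptic estimate $\|\psi_{xx}\|+\|\langle x\rangle\psi\|\lesssim\|\Omega\psi\|$ and its iterates bound any operator of order $2k$ by $\Omega^k$. Therefore

$$\langle\Omega^k\tilde A\psi,\Omega^k\psi\rangle\le C_k\|\Omega^k\psi\|^2 .$$

The operator $\Omega$ has discrete spectrum and Schwartz eigenfunctions. Galerkin approximations in its eigenbasis are thus uniformly bounded in every norm $\|\Omega^k\psi\|$. A subsequence converges to a solution with values in the Schwartz class, and the case $k=0$ shows that this solution is unique.

The ratios $\rho_j/\rho_M$ and all derivatives of $\log\rho_j$ grow at most polynomially. This justifies every integration by parts in Lemma 3.
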